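\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\newcommand{\op}{\oplus_{S,L,R}}
\newcommand{\red}[1]{\xrightarrow{\,#1\,}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Eigenvalue location and clique-width]{A short proof of eigenvalue location in graphs of small clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"urer, Hoppen, Jacobs and Trevisan showed how to find, in linear time, a diagonal matrix congruent to $A-cI$, where $A$ is the adjacency matrix of a graph given by an expression with a bounded number of labels. We give a short proof of their theorem, with the bound $O(k^2n)$ for $n$ vertices and $k$ labels. Labels are treated as vectors, so that a zero pivot can be eliminated as soon as it appears.
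\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our terminology for graphs and matrices is the usual one. Many questions in spectral graph theory do not require the whole spectrum of a graph, but only the number of eigenvalues in a prescribed interval. An algorithm that finds this number is said to \emph{locate eigenvalues}. Linear-time algorithms of this kind are known for trees~\cite{JT}, threshold graphs~\cite{JTT13} and cographs~\cite{JTT18}, and the book~\cite{HJT} surveys the subject.

These algorithms rest on congruence. For real symmetric matrices $X$ and $X'$, write $X\cong X'$ if $X'=PXP^T$ with $P$ nonsingular. Sylvester's Law of Inertia states that congruent matrices have equally many positive, zero and negative eigenvalues. Hence, if $A$ is an adjacency matrix and $D\cong A-cI$ is diagonal, the signs on the diagonal of $D$ count the eigenvalues of $A$ above, at and below $c$.

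Trees and cographs both have small clique-width~\cite{CO}. A \emph{$k$-expression} builds a graph with vertex labels in $[k]=\{1,\dots,k\}$ from the following ingredients.
\begin{itemize}
\item The atom $i(v)$ is a single vertex $v$ labeled $i$.
\item The operation $\eta_{i,j}$, for $i\neq j$, makes all vertices labeled $i$ adjacent to all vertices labeled $j$.
\item The operation $\rho_{i\to j}$ replaces the label $i$ by $j$.
\item The operation $\oplus$ is disjoint union.
\end{itemize}
The least $k$ for which a graph has a $k$-expression is its \emph{clique-width}.

F\"urer, Hoppen, Jacobs and Trevisan introduced a variant, the slick $k$-expression, and proved that a diagonal matrix congruent to $A-cI$ can be computed from it in $O(k^3n)$ operations, where $n$ is the number of vertices~\cite[Theorem~2]{FHJT}. They also described a refinement that maintains a triangular form and takes $O(k^2n)$ operations. Their algorithm climbs the parse tree and subtracts rows with equal labels, which creates rows that vanish outside the current subgraph. If the diagonal entry of such a row is zero, its elimination may have to wait for a later node. So two types of rows are carried up the tree. The proof follows them by a five-part invariant and controls their number by three reduction lemmas~\cite[Lemmas~4--8]{FHJT}. The later algorithm for small treewidth~\cite{FHT} also keeps a buffer of waiting rows.

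Our purpose is to prove the theorem, with the bound $O(k^2n)$, by an algorithm that needs no such buffer. Suppose that a row vanishes outside the current subgraph, has a zero on the diagonal, and has its first nonzero entry in position $j$. Once the rest of the row has been cleared, it behaves like a pendant vertex attached to $j$. It can then be deleted together with row $j$, \emph{whatever row $j$ contains outside the subgraph}. The only trace left is that multiples of row $j$ have been added to other rows, and we record this by letting labels be vectors in $\mathbb{R}^k$. As a result there is one type of row and one elimination loop. Correctness follows from two short lemmas, and no triangular form is kept between nodes.

The tools themselves are known. Slick expressions, the bottom-up scheme and the word ``box'' are taken from~\cite{FHJT}. Vector labels with bilinear joins appear in the theory of rank-width~\cite{CK} and in that of hierarchically semiseparable matrices. In the latter it is standard to create zero labels and then eliminate rows in batches~\cite{CGP,XCGL}, and Xi, Xia and Chan~\cite{XXC} evaluate inertia numerically with a factorization of this kind. Pivots of order two are classical~\cite{BP}, and pivoting on the first nonzero entry is used by Dumas and Pernet~\cite{DP}. The pendant-vertex rule occurs in the tree algorithm of~\cite{JT} and, in block form, in the null-space method for saddle-point systems, which Solomonik~\cite{Sol} applies to small treewidth. What we contribute is the observation that this rule and vector labels together remove the waiting rows. The proof of Theorem~\ref{thm:main} uses no result from these papers.

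Section~\ref{sec:slick} recalls slick expressions and writes them in matrix form. Section~\ref{sec:algorithm} contains the algorithm and the proof of the theorem. An example is worked out in Section~\ref{sec:example}, other graph matrices are treated in Section~\ref{sec:appl}, and Section~\ref{sec:conclusion} has some final comments.

\section{Slick Clique-Width}
\label{sec:slick}

A \emph{slick $k$-expression}~\cite{FHJT} is built from the atoms $i(v)$ by binary operations $\op$, where $S\subseteq[k]\times[k]$ and $L,R\colon[k]\to[k]$. To form $G\op H$, take the disjoint union, and join a vertex of $G$ labeled $i$ to a vertex of $H$ labeled $j$ whenever $(i,j)\in S$. Then apply $L$ to the labels in $G$ and $R$ to the labels in $H$. The least $k$ that suffices for a graph is its \emph{slick clique-width}. We identify subexpressions with the nodes of the parse tree, which has $n$ leaves and $n-1$ internal nodes.

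It is shown in~\cite{FHJT} that every $k$-expression can be made slick. We need this only for Corollary~\ref{cor:interval}, and include a direct proof.

\begin{lemma}
\label{lem:translate}
A $k$-expression with $N$ operations for a graph of order $n$ can be converted into a slick $k$-expression for the same graph in time $O(k^2n+kN)$.
\end{lemma}

\begin{proof}
For a subexpression $q$, let $E_q$ be the set of pairs $(s,t)$ such that two distinct vertices with labels $s$ and $t$ at $q$ would be joined by an operation above $q$. We compute these relations, as zero-one matrices, from the root down. At the root the relation is empty. To pass below $\eta_{i,j}$, add $(i,j)$ and $(j,i)$. To pass below $\rho_{i\to j}$, copy row $j$ over row $i$ and then column $j$ over column $i$. Both operands of a union inherit its relation.

For a union or atom $q$, let $f_q$ be the composition of the relabelings between $q$ and the next union above it, or the top of the expression if there is none. Replace each union $q$ by $\oplus_{E_q,f_q,f_q}$, apply $f_q$ to the label of each atom $q$, and drop the unary operations. The labels entering each union are unchanged. In both expressions, two vertices end up adjacent exactly when their labels form a pair in $E_q$ at the union $q$ where they first meet. The work is $O(k)$ per atom or unary operation and $O(k^2)$ per union.
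\end{proof}

We now pass to matrices. Let $e_1,\dots,e_k$ be the unit row vectors of $\mathbb{R}^k$. We view $S$, $L$ and $R$ as zero-one matrices of order $k$, where $S_{ij}=1$ means $(i,j)\in S$, and where $e_iL=e_{L(i)}$ and $e_iR=e_{R(i)}$.

A \emph{box} of order $m\geq0$ is a pair $b=(M,U)$, where $M$ is a real symmetric $m\times m$ matrix and $U$ is a real $m\times k$ matrix. Row $i$ of $U$ is called the \emph{label} of row $i$. Boxes are joined by the rule
\begin{equation}
\label{eq:join}
(M_\ell,U_\ell)\op(M_r,U_r)=
\left(
\begin{pmatrix} M_\ell & F\\ F^T & M_r\end{pmatrix},
\begin{pmatrix} U_\ell L\\ U_rR\end{pmatrix}
\right),
\qquad F=U_\ell SU_r^T.
\end{equation}
Fix $c\in\mathbb{R}$. If we give each atom $i(v)$ the box $([-c],e_i)$ and evaluate a slick expression $Q$ by~\eqref{eq:join}, we obtain the \emph{full box} $\beta_Q$. Since $e_iSe_j^T=S_{ij}$, on unit labels the rule~\eqref{eq:join} merely restates the definition of $\op$. Thus $\beta_Q=(A_Q-cI,U_Q)$, where $A_Q$ is the adjacency matrix of the graph generated by $Q$, and a vertex labeled $i$ has the row $e_i$ in $U_Q$.

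\section{The Algorithm}
\label{sec:algorithm}

The algorithm, shown in Figure~\ref{fig:main}, evaluates the expression by~\eqref{eq:join} and shrinks a box whenever its order exceeds $2k$. The shrinking is done by a procedure \texttt{Reduce}, described below, which outputs one diagonal entry for each row that it removes.

\begin{figure}[ht]
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\qquad\=\kill
\>\texttt{diagonalize}$(Q_G,c)$\\
\>\textbf{for} each node $Q$ of the slick $k$-expression $Q_G$, children first, \textbf{do}\\
\>\>\textbf{if} $Q=i(v)$ \textbf{then} $b_Q\leftarrow([-c],e_i)$\\
\>\>\textbf{if} $Q=Q_\ell\op Q_r$ \textbf{then} $b_Q\leftarrow b_{Q_\ell}\op b_{Q_r}$\\
\>\>\textbf{if} $b_Q$ has order greater than $2k$ \textbf{then} $b_Q\leftarrow\texttt{Reduce}(b_Q)$\\
\>call \texttt{Reduce}$(M,0)$, where $(M,U)$ is the box at the root
\end{tabbing}
\caption{Algorithm \texttt{diagonalize}.}
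\label{fig:main}
\end{figure}

We first say when one box may stand in for another. For a box $b=(M,U)$, a symmetric matrix $C$ of any order $p\geq0$ and a $k\times p$ matrix $Y$, put
\[
b[Y,C]=\begin{pmatrix} M & UY\\ (UY)^T & C\end{pmatrix}.
\]
Here $C$ plays the role of the rest of the graph, which sees the box only through its labels. For a diagonal matrix $D$, possibly empty, we write $b\red{D}b'$ if
\[
b[Y,C]\cong\diag\bigl(D,\;b'[Y,C]\bigr)\qquad\text{for all $Y$ and $C$.}
\]
Such arrows can be composed, by concatenating the diagonal matrices. They are also compatible with joins.

\begin{lemma}
\label{lem:join}
If $b_\ell\red{D_\ell}b'_\ell$ and $b_r\red{D_r}b'_r$, then
$b_\ell\op b_r\red{\diag(D_\ell,D_r)}b'_\ell\op b'_r$.
\end{lemma}

\begin{proof}
Let $b_\ell=(M_\ell,U_\ell)$ and $b_r=(M_r,U_r)$. With stars for the blocks given by symmetry,
\[
(b_\ell\op b_r)[Y,C]=
\begin{pmatrix}
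M_\ell & U_\ell SU_r^T & U_\ell LY\\
\ast & M_r & U_rRY\\
\ast & \ast & C
\end{pmatrix}
=b_\ell\bigl[(SU_r^T\;\;LY),\;b_r[RY,C]\bigr].
\]
The two arguments in the last bracket do not depend on $b_\ell$. So we may replace $b_\ell$ by $b'_\ell$ and split off $D_\ell$. After an exchange of the first two block rows and columns, the displayed matrix is $b_r\bigl[(S^TU_\ell^T\;\;RY),\;b_\ell[LY,C]\bigr]$, so the right operand can then be replaced in the same way.
\end{proof}

A \emph{row operation} on a box exchanges two rows or adds a multiple of one row to another, in both $M$ and $U$, and then does the same to the columns of $M$. It turns $(M,U)$ into $(PMP^T,PU)$ for an elementary matrix $P$, at a cost of $O(m+k)$. The procedure \texttt{Reduce} is given in Figure~\ref{fig:reduce}. Deleting a row includes deleting its column and its label.

\begin{figure}[ht]
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\qquad\=\kill
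\>\texttt{Reduce}$(M,U)$\\
\>by row operations (Gaussian elimination on $U$), arrange that\\
\>\>every row with a nonzero label is among the last $k$ rows\\
\>\textbf{while} the box is nonempty and row $1$ has label zero \textbf{do}\\
\>\>\textbf{if} row $1$ of $M$ is zero \textbf{then} output $0$ and delete row $1$\\
\>\>\textbf{else}\\
\>\>\>let $a=M_{1j}$ be the first nonzero entry of row $1$\\
\>\>\>\textbf{for} each $i>j$, subtract $M_{1i}/a$ times row $j$ from row $i$\\
\>\>\>\textbf{if} $j=1$ \textbf{then} output $a$ and delete row $1$\\
\>\>\>\textbf{if} $j>1$ \textbf{then} output $a,-a$ and delete rows $1$ and $j$\\
\>\textbf{return} the remaining box
\end{tabbing}
\caption{Procedure \texttt{Reduce}. Each subtraction is a row operation on the box.}
\label{fig:reduce}
\end{figure}

\begin{lemma}
\label{lem:reduce}
Suppose that \texttt{Reduce}, applied to a box $b=(M,U)$ of order $m$, outputs the diagonal of $D$ and returns $b'$.
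\begin{itemize}
\item[(a)] We have $b\red{D}b'$.
\item[(b)] The order of $b'$ is at most $k$, and $b'$ is empty if $U=0$.
\item[(c)] If $1\leq m\leq4k$, the procedure takes $O(k^2m)$ operations.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $Y$ and $C$, and follow the matrix $X=b[Y,C]$ as the box changes. A row operation on the box is a congruence of $X$, by $\diag(P,I)$. It remains to justify the deletions. Just before a deletion, row $1$ has label zero, so it vanishes in $UY$. Hence the entire first row of $X$ either is zero or has $X_{1j}=a$ as its only nonzero entry. If it is zero, or if $j=1$, the deleted row already forms a diagonal block $[0]$ or $[a]$.

Let $j>1$. Adding $t$ times row $1$ of $X$ to a row $i\neq1$, and likewise for columns, adds $ta$ to the entries $X_{ij}$ and $X_{ji}$ if $i\neq j$, adds $2ta$ to $X_{jj}$ if $i=j$, and changes nothing else. Such congruences therefore clear row and column $j$, except for $X_{1j}=X_{j1}=a$, without touching any other entry. Rows $1$ and $j$ then split off as the block
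\[
\begin{pmatrix}0&a\\a&0\end{pmatrix}\cong
\begin{pmatrix}1/2&1\\-1/2&1\end{pmatrix}
\begin{pmatrix}0&a\\a&0\end{pmatrix}
\begin{pmatrix}1/2&-1/2\\1&1\end{pmatrix}
=\begin{pmatrix}a&0\\0&-a\end{pmatrix},
\]
and what is left is $X$ with rows and columns $1$ and $j$ deleted.

(b) The first step is possible because $U$ has rank at most $k$. Afterwards rows are only deleted or added to later rows, so nonzero labels stay among the last $k$ rows. When the loop ends, the box is empty or its first row has a nonzero label. In either case its order is at most $k$. If $U=0$, all labels remain zero, and the loop ends with the empty box.

(c) The Gaussian elimination uses $O(km)$ row operations. The loop has at most $m$ rounds, each with at most $m$ row operations and $O(km)$ further work. A row operation costs $O(k)$, so the total is $O(k^2m)$.
\end{proof}

\begin{theorem}
\label{thm:main}
Given a slick $k$-expression for a graph of order $n$ with adjacency matrix $A$, and any $c\in\mathbb{R}$, algorithm \texttt{diagonalize} outputs the diagonal of a diagonal matrix congruent to $A-cI$. It uses $O(k^2n)$ operations.
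\end{theorem}

\begin{proof}
Let $D_Q$ consist of the entries output in the main loop at $Q$ and its descendants. Induction on $Q$, using Lemmas~\ref{lem:join} and~\ref{lem:reduce}(a), gives $\beta_Q\red{D_Q}b_Q$. At the root, with $C$ empty, this says that $A-cI\cong\diag(D_{Q_G},M)$. By Lemma~\ref{lem:reduce}(a) and (b), the final call outputs a diagonal matrix congruent to $M$. This proves correctness.

Every box passed to a parent has order at most $2k$, so every box that occurs has order at most $4k$. Each node therefore costs $O(k^3)$, which already gives the bound $O(k^3n)$.

For the sharper bound, note that each call of \texttt{Reduce} deletes at least half the rows of its box, by Lemma~\ref{lem:reduce}(b). It thus costs $O(k^2)$ per entry output, and all calls together cost $O(k^2n)$. As $L$ and $R$ have one nonzero entry per row, a join costs $O(k^2)$ apart from the product $F=U_\ell SU_r^T$. For boxes of orders $m_\ell$ and $m_r$, this product costs $O(k^2\min\{m_\ell,m_r\})$ if we first multiply $S$ by the smaller factor.

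Call a node \emph{small} if its graph has at most $2k$ vertices, and \emph{large} otherwise. If both children of a node are small, no reduction has occurred below it. The labels are then unit vectors, and $F$ is read off from $S$ in time $O(k^2)$. If exactly one child is small, $F$ costs $O(k^2)$ per vertex of that child. Such children are maximal small nodes, so their vertex sets are disjoint. Finally, the large nodes form a tree whose leaves have disjoint sets of more than $2k$ vertices. Hence fewer than $n/(2k)$ nodes have two large children, and each costs $O(k^3)$. In each of the three cases the total is $O(k^2n)$.
\end{proof}

\begin{corollary}
\label{cor:interval}
Every graph of clique-width $k$ has a slick $k$-expression, from which the number of its eigenvalues in any real interval can be found in $O(k^2n)$ operations. If the input is a $k$-expression with $N$ operations, a single preprocessing step of cost $O(k^2n+kN)$ suffices.
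\end{corollary}

\begin{proof}
Lemma~\ref{lem:translate} provides the slick expression. Run \texttt{diagonalize} at each finite endpoint of the interval. By Sylvester's law, this gives the numbers of eigenvalues below, at and above each endpoint, and the answer follows by subtraction.
\end{proof}

In particular, the total time is $O(\poly(k)\,n)$ for any $k$-expression short enough to be read in such time.

\section{Example}
\label{sec:example}

We take the cycle $v_1v_2\cdots v_6$, with $k=3$ and $c=-1$. All relabelings will be the identity, so only $S$ is shown. The cycle is generated by $Q\oplus_{\{(1,1),(2,2)\}}Q'$, where
\begin{align*}
Q&=\bigl(1(v_1)\oplus_{\{(1,3)\}}3(v_2)\bigr)\oplus_{\{(3,3)\}}\bigl(3(v_3)\oplus_{\{(3,2)\}}2(v_4)\bigr),\\
Q'&=2(v_5)\oplus_{\{(2,1)\}}1(v_6).
\end{align*}
The threshold $2k$ matters only for the running time. To keep the matrices small, we call \texttt{Reduce} already at $Q$. Its first step subtracts row $3$ from row $2$ and exchanges rows $1$ and $2$. Writing a box as $(M\mid U)$, we get
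\[
\left(\begin{array}{rrrr|rrr}
1&1&0&0&1&0&0\\
1&1&1&0&0&0&1\\
0&1&1&1&0&0&1\\
0&0&1&1&0&1&0
\end{array}\right)
\longrightarrow
\left(\begin{array}{rrrr|rrr}
0&1&0&-1&0&0&0\\
1&1&0&0&1&0&0\\
0&0&1&1&0&0&1\\
-1&0&1&1&0&1&0
\end{array}\right).
\]
Row $1$ has label zero and a zero pivot, so in~\cite{FHJT} it would be passed up the tree. Here $j=2$ and $a=1$. We add row $2$ to row $4$, output $1,-1$, and delete rows $1$ and $2$. This leaves
\[
\left(\begin{array}{rr|rrr}
1&1&0&0&1\\
1&2&1&1&0
\end{array}\right),
\]
in which the vector label $e_1+e_2$ has appeared. The join with the box of $Q'$ has
\[
M=\begin{pmatrix}
1&1&0&0\\
1&2&1&1\\
0&1&1&1\\
0&1&1&1
\end{pmatrix}.
\]
The final call outputs $1$, leaving the all-ones matrix of order three, and then outputs $1,0,0$. Altogether $D=\diag(1,-1,1,1,0,0)$. So three eigenvalues exceed $-1$, two equal $-1$, and one is smaller, in agreement with the spectrum $2,1,1,-1,-1,-2$ of the cycle.

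\section{Applications}
\label{sec:appl}

Every congruence in Section~\ref{sec:algorithm} is by a matrix of determinant $\pm1$. Hence the product of the entries output is $\det(A-cI)$. The proof also applies, unchanged, to weighted matrices.

\begin{remark}
\label{rem:weights}
Theorem~\ref{thm:main} holds for the symmetric matrix defined by~\eqref{eq:join} when each leaf has its own diagonal entry and each $S$ is an arbitrary real matrix. If the leaf labels and the matrices $L$ and $R$ are arbitrary as well, it holds with the bound $O(k^3n)$.
\end{remark}

Indeed, the form of $L$, $R$ and the leaf labels was used only to improve $O(k^3n)$ to $O(k^2n)$, while the entries of $S$ and the diagonal entries played no role.

As pointed out in~\cite[Section~6]{FHJT}, Laplacian matrices can be handled once the vertex degrees are known. A routine computation supplies them within the same time bound.

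\begin{corollary}
Given a slick $k$-expression, the number of Laplacian or signless Laplacian eigenvalues in a real interval can be found in $O(k^2n)$ operations.
\end{corollary}

\begin{proof}
Let the column vector $s_Q$ count the vertices of $Q$ by label. Let $t_Q(i)$ be the number of neighbors outside $Q$ that a vertex with label $i$ at $Q$ receives. Then $s_{i(v)}=e_i^T$ and $t_{Q_G}=0$, and for $Q=Q_\ell\op Q_r$ we have
\[
s_Q=L^Ts_{Q_\ell}+R^Ts_{Q_r},\qquad
t_{Q_\ell}=Ss_{Q_r}+Lt_Q,\qquad
t_{Q_r}=S^Ts_{Q_\ell}+Rt_Q.
\]
One pass up the tree and one pass down, at $O(k^2)$ per node, give $\deg v=t_{i(v)}(i)$ for every $v$. Now apply Remark~\ref{rem:weights} with the leaf entries $\deg v-c$, replacing each $S$ by $-S$ in the Laplacian case.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have diagonalized $A-cI$ by evaluating a slick expression on boxes and shrinking them with one elimination loop. No assumption on $c$ or on the pivots was needed. The only division by a constant is the division by $2$ in Lemma~\ref{lem:reduce}, so Theorem~\ref{thm:main} holds over every field of characteristic other than two.

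As in~\cite{FHJT}, arithmetic is exact and each operation has unit cost. We make no claim about the size of the numbers or about rounding errors. Pivots are chosen here by position and not by magnitude, and it would be interesting to find an equally simple rule that is numerically stable.

\begin{thebibliography}{99}

\bibitem{BP}
J.~R. Bunch and B.~N. Parlett.
Direct methods for solving symmetric indefinite systems of linear equations.
\emph{SIAM J. Numer. Anal.}, 8:639--655, 1971.

\bibitem{CGP}
S.~Chandrasekaran, M.~Gu, and T.~Pals.
A fast $ULV$ decomposition solver for hierarchically semiseparable representations.
\emph{SIAM J. Matrix Anal. Appl.}, 28:603--622, 2006.

\bibitem{CK}
B.~Courcelle and M.~M. Kant\'e.
Graph operations characterizing rank-width.
\emph{Discrete Appl. Math.}, 157:627--640, 2009.

\bibitem{CO}
B.~Courcelle and S.~Olariu.
Upper bounds to the clique width of graphs.
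\emph{Discrete Appl. Math.}, 101:77--114, 2000.

\bibitem{DP}
J.-G. Dumas and C.~Pernet.
Symmetric indefinite triangular factorization revealing the rank profile matrix.
arXiv:1802.10453, 2018.

\bibitem{FHJT}
M.~F\"urer, C.~Hoppen, D.~P. Jacobs, and V.~Trevisan.
Eigenvalue location in graphs of small clique-width.
\emph{Linear Algebra Appl.}, 560:56--85, 2019.
Statements are cited from the 2017 version, arXiv:1710.09510.

\bibitem{FHT}
M.~F\"urer, C.~Hoppen, and V.~Trevisan.
Efficient diagonalization of symmetric matrices associated with graphs of small treewidth.
arXiv:2109.02515, 2021.

\bibitem{HJT}
C.~Hoppen, D.~P. Jacobs, and V.~Trevisan.
\emph{Locating Eigenvalues in Graphs: Algorithms and Applications}.
SpringerBriefs in Mathematics. Springer, 2022.

\bibitem{JT}
D.~P. Jacobs and V.~Trevisan.
Locating the eigenvalues of trees.
\emph{Linear Algebra Appl.}, 434:81--88, 2011.

\bibitem{JTT13}
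D.~P. Jacobs, V.~Trevisan, and F.~Tura.
Eigenvalue location in threshold graphs.
\emph{Linear Algebra Appl.}, 439:2762--2773, 2013.

\bibitem{JTT18}
D.~P. Jacobs, V.~Trevisan, and F.~Tura.
Eigenvalue location in cographs.
\emph{Discrete Appl. Math.}, 245:220--235, 2018.

\bibitem{Sol}
E.~Solomonik.
Sparse LDL, LU, and inverse butterfly factorization via tree decomposition.
arXiv:2504.20305, 2025.

\bibitem{XXC}
Y.~Xi, J.~Xia, and R.~Chan.
A fast randomized eigensolver with structured LDL factorization update.
\emph{SIAM J. Matrix Anal. Appl.}, 35:974--996, 2014.

\bibitem{XCGL}
J.~Xia, S.~Chandrasekaran, M.~Gu, and X.~S. Li.
Fast algorithms for hierarchically semiseparable matrices.
\emph{Numer. Linear Algebra Appl.}, 17:953--976, 2010.

\end{thebibliography}

\end{document}
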